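\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bff}{\mathbf{f}}
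\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{m_{\Xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ju}{\langle u\rangle}

\begin{document}

\title[Sharp bounds for $\Phi^4$]{Sharp $L^p$ bounds and tail asymptotics for the $\Phi^4$ equation in the full sub-critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the renormalised equation
\[
(\partial_t-\Delta)\phi=-\phi^3+\infty\phi+\xi+h
\]
on a space-time cylinder, with a noise $\xi$ of regularity $-3+\delta$ and a forcing $h$. Chandra, Moinat and Weber proved, for $h=0$, an interior bound on the remainder $v$ in the supremum norm which does not depend on the boundary data. We extend it to a bound in $L^{3p}$ for every $p\in(1,\infty]$, in which the forcing enters only through $\|h\|_{L^p}^{1/3}$. This includes forcings that are critical or super-critical for the scaling of the equation. To leading order in $h$ the constants are those of the ordinary differential equation $\dot v=-v^3+h$.

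For Gaussian noise the case $p=2$ leads to matching upper and lower tail bounds for averages of $\phi$, uniformly in the boundary data and without use of an invariant measure. For the $\Phi^4_3$ measure $\mu$ we obtain the exact asymptotics $\log\mu(\langle\phi,f\rangle>\lambda)\sim-\frac12\lambda^4\|f\|_{L^{4/3}}^{-4}$.

The proof rests on a local change of variables, built from a family of small solutions, which removes every singular term from the equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

The theory of regularity structures \cite{Hai14,BHZ,CH,BCCH} gives a local solution theory for the dynamical $\Phi^4$ model
\begin{equation}\label{e:phi4}
(\partial_t-\Delta)\phi=-\phi^3+\infty\phi+\xi
\end{equation}
in the whole sub-critical regime, that is, for noises of regularity $-3+\delta$ with $\delta>0$. Space-time white noise in three dimensions corresponds to $\delta=\frac12-$. Global statements require a priori bounds that exploit the sign of the cubic term. In three dimensions such bounds were obtained in \cite{MW17,GH,MoW}. For arbitrary $\delta$, Chandra, Moinat and Weber \cite[Theorem 9.1]{CMW} showed that if $\phi$ solves \eqref{e:phi4} on a cylinder $D$, then at distance $R$ from the parabolic boundary
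\begin{equation}\label{e:CMW}
\|v\|_{L^\infty(D_R)}\le C\max\Big\{\frac1R,\ [\Pi;\tau]^{\frac1{\delta\nn(\tau)}}\Big\}.
\end{equation}
Here $v$ is $\phi$ minus finitely many explicit terms, $\tau$ runs over the trees of negative degree, $\nn(\tau)$ counts the noises in $\tau$, and $[\Pi;\tau]$ is the size of the model on $\tau$. Chevyrev and Gubinelli \cite{CG} have since proved localised bounds of this type for a large class of coercive equations. Fractional Laplacians are treated in \cite{DGR,EW}.

The bounds of \cite{MoW,CMW,CG} measure the data in H\"older-type norms, and this limits what they say about large fields. For Gaussian noise, \eqref{e:CMW} gives tails of order $\exp(-c\lambda^{2\delta})$. This is weaker than exponential for $\Phi^4_3$, and it degenerates as $\delta\downarrow0$. The cost of a large deviation of the noise is instead measured by a Cameron--Martin norm. One therefore needs to know how the solution responds to a large forcing $h$ which is controlled only in $L^2$. In dimension $d$ the space $L^p$ is critical for the forcing when $p=\frac{d+2}3$. So for $d=4$ an $L^2$ forcing cannot be made small by zooming in.

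Our main result covers every $p>1$.

\begin{theorem}[Theorem \ref{t:main} below]\label{t:intro}
Let $\delta\in(0,1)$ be irrational and let $\Pi$ be a smooth admissible model for a noise of regularity $-3+\delta$. Let $\phi$ solve the renormalised equation with an additional forcing $h$ on $D$. Then for every $p\in(1,\infty]$
\[
\|v\|_{L^{3p}(D_R)}\le C\max\Big\{\frac1R,\ [\Pi;\tau]^{\frac1{\delta\nn(\tau)}},\ \|h\|_{L^p(D)}^{\frac13}\Big\}.
\]
If $\Lambda$ denotes the maximum of the first two entries, then for all $\beta>0$ and $t\in(R^2,1]$
\[
\|v\|_{L^6(D_R)}^6\le(1+\beta)\|h\|_{L^2(D)}^2+C_\beta\Lambda^6,\qquad
\|v(t)\|_{L^4(\Oo_R)}^4\le(1+\beta)\|h\|_{L^2(D)}^2+C_\beta\Lambda^4,
\]
where $\Oo_R$ is the spatial cross-section of $D_R$.
\end{theorem}

For $p=\infty$ and $h=0$ this is the bound \eqref{e:CMW}, written for models (see Remark \ref{r:compare}). The new feature is that $h$ is completely separated from the model, and that neither its exponent nor its leading constant depends on $\delta$.

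The main application concerns the tails of $\phi$. We take for $\xi$ either white noise in dimension $d\in\{2,3\}$, in which case we set $s=0$, or white noise in dimension $d=4$ smoothed by $s\in(0,1)$ parabolic derivatives. The second family has $\delta=s-$ and so exhausts the sub-critical regime.

\begin{theorem}[Theorem \ref{t:tails} below]\label{t:intro2}
Uniformly over all boundary data, in the limit where the regularisation is removed, and for test functions $f(x)$ and $F(t,x)$ supported in the interior,
\[
-\log\PP\big(\langle\phi(t),f\rangle>\lambda\big)\asymp\lambda^{4+2s},\qquad
-\log\PP\big(\langle\phi,F\rangle>\lambda\big)\asymp\lambda^{6}
\]
as $\lambda\to\infty$. For white noise the two quantities are asymptotic to $\frac12\lambda^4\|f\|_{L^{4/3}}^{-4}$ and $\frac12\lambda^6\|F\|_{L^{6/5}}^{-6}$ respectively.
\end{theorem}

The closest earlier result is due to Hairer and Steele \cite{HS22}. They proved that $\exp(\beta\langle\phi,f\rangle^4)$ is integrable under the $\Phi^4_3$ measure for small $\beta$. Quartic tails for the fractional $\Phi^4_3$ measure are proved in \cite{DGR}. The method of \cite{HS22} is to tilt a Gibbs measure, so it concerns the equilibrium of a reversible dynamics. Theorem \ref{t:intro2} needs no invariant measure, and it applies to noises that are correlated in time. Applied in equilibrium, it identifies the threshold for $\beta$ and gives the matching lower bound (Corollary \ref{c:measure}). Concentration for singular equations by means of Cameron--Martin shifts is also studied in \cite{BHT}, and shifts of the $\Phi^4_3$ equation in \cite{GL}. To our knowledge, neither the estimates of Theorem \ref{t:intro} for $p<\infty$ nor the asymptotics of Theorem \ref{t:intro2} were known for $\Phi^4_3$ or beyond.

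The proof does not use \eqref{e:CMW}. It has the following ingredients, several of which adapt earlier ideas.
\begin{itemize}
\item We work at the scale at which the model is small, as in \cite{MoW,CMW} and most explicitly in \cite{CG}. Regularity structures are used only to construct a finite-dimensional family of small solutions at that scale. Comparison with reference solutions of the regularised equation also underlies the recent works \cite{ES,SS} on equations with multiplicative noise.
\item Three derivatives of this family remove the singular terms. We divide by a positive solution of the linearised equation, which extends the multiplicative transformation of Jagannath and Perkowski \cite{JP} to all $\delta$. We then pass to harmonic coordinates, in the manner of Zvonkin \cite{Zv}. Finally we apply a transformation of Doss--Sussmann type \cite{Do,Su}.
\item The last transformation breaks down for large fields. We therefore apply it separately on each dyadic level of the solution, at a length scale adapted to that level, and glue the results. Solution-dependent scales appear in a different form in \cite{GH,MoW}. The outcome is a pointwise differential inequality which can be integrated with no loss in the constants.
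\item Tail bounds are deduced from Borell's inequality, a method that is standard for rough differential equations \cite{FO,CLL}. We need only tightness of the model, and no bound on its tails.
\end{itemize}

\subsection{Conventions}\label{ss:conv}
We write $\Ll=\partial_t-\Delta$, and $\nabla$ is the spatial gradient. For $z=(t,x)\in\R^{1+d}$ we set $|z|=\max\{|t|^{1/2},|x|_\infty\}$ and $r\cdot z=(r^2t,rx)$. H\"older and Lipschitz norms refer to this distance and include the supremum norm. The open ball $B(z,r)$ extends both to the past and to the future. We put
\[
B=B(0,1),\qquad Q=\overline{B(0,\tfrac12)},\qquad Q_T=Q\cap\{t\le T\},
\]
and $\varphi_z^r(z')=r^{-d-2}\varphi(r^{-1}\cdot(z'-z))$. We fix a bounded open set $\Oo\subset\R^d$, and for $R\in(0,1)$ we let
\[
\Oo_R=\{x\in\Oo:\operatorname{dist}_\infty(x,\partial\Oo)>R\},\qquad D=(0,1]\times\Oo,\qquad D_R=(R^2,1]\times\Oo_R .
\]
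Repeated spatial indices are summed, and $\ju=(1+u^2)^{1/2}$.

As in \cite{CMW}, models, forcings and solutions are assumed to be smooth, but no estimate depends on this quantitatively. Unless stated otherwise, constants depend only on $d,\delta,\Oo,p$ and the kernel $K$ below. Further dependence is shown by a subscript.

\section{Overview}\label{s:overview}

This section is informal and is not used in the proofs.

\subsection{The equation without noise}
If $\Ll v=-v^3+h$ and we test with $v^3$, then up to boundary terms
\[
\frac14\frac{d}{dt}\int v^4+\int v^6\le\int |h||v|^3 .
\]
This gives $\|v\|_{L^6}^6\le\|h\|_{L^2}^2$ and $\|v(t)\|_{L^4}^4\le\|h\|_{L^2}^2$. We want to repeat this computation in the presence of the noise.

\subsection{Removing the singular terms}
Let $\psi$ be one solution of the unforced equation. Then $w=\phi-\psi$ solves
\[
(\Ll-V)w=-w^3+Yw^2+h,
\]
where $V$ and $Y$ are controlled only in regularity $-2+2\delta$ and $-1+\delta$. Embed $\psi$ in a family of solutions $\psi^\alpha\approx\psi+\alpha_0+\alpha_ix_i$. The derivatives $g_0=\partial_{\alpha_0}\psi^\alpha$, $g_i=\partial_{\alpha_i}\psi^\alpha$ and $g_*=\frac12\partial_{\alpha_0}^2\psi^\alpha$ are rough, but their quotients have regularity $1+\delta$. Dividing $w$ by $g_0$ trades $V$ for a drift. Using $g_i/g_0$ as space coordinates removes that drift. What remains is
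\[
Au=-g^2u^3+(Ak)u^2+\tilde h,\qquad k=g_*/g_0,
\]
where $g\approx1$ and $A$ is a parabolic operator with H\"older coefficients.

\subsection{Large fields}
The only singular term left is $(Ak)u^2$. It disappears under $u\mapsto u/(1+ku)$, but this map is defined only while $|ku|<1$. Where $|u|\approx\mu$ we therefore use only the part $k_\mu$ of $k$ that lives on scales below $1/\mu$. Then $k_\mu u$ is small, and the neglected term $u^2A(k-k_\mu)$ is small compared with $u^3$.

\subsection{Outline of paper}
Section \ref{s:setting} defines the equation. Section \ref{s:main} states the main theorem and deduces it from three lemmas, which are proved in Section \ref{s:lemmas}. Section \ref{s:tails} contains the tail estimates. The analytic results that we quote are stated in Appendix \ref{s:app}.

\section{Trees, models and the renormalised equation}\label{s:setting}

\subsection{Trees and models}
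Fix $d\ge1$, a mass $\mm\in\R$ and an irrational $\delta\in(0,1)$. Irrationality serves only to exclude trees of integer degree other than monomials.

We use the regularity structure of the $\Phi^4$ equation \cite{Hai14,BHZ}. Let $\Uu$ and $\Vv$ be the smallest spaces of symbols such that $\Uu$ contains the monomials $X^l$, $\Ii(\Xi)$ and $\Ii(\Vv)$, while $\Vv$ contains $X^l\tau_1\tau_2\tau_3$ for all $\tau_i\in\Uu$. We set $\Ii(X^l)=0$. The model space is $\Vv\oplus\R\Xi$. Degrees are additive under products, with $|\Xi|=-3+\delta$, $|\Ii\tau|=|\tau|+2$ and the parabolic degree on monomials. Trees above a fixed large degree are discarded. The sectors $\Uu$ and $\Vv$ have regularity $-1+\delta$ and $-3+3\delta$. We write $\nn(\tau)$ for the number of noises in $\tau$, $\langle\tau,\cdot\rangle$ for the coefficient of $\tau$, and $\Qq_{<\alpha}$ for truncation below degree $\alpha$.

Let $K$ be a truncation of the heat kernel as in \cite[Lemma 5.5]{Hai14}. It is supported in $B$, is even in each spatial coordinate, agrees with the heat kernel near $0$, and annihilates polynomials up to a sufficiently large degree. Then
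\begin{equation}\label{e:K}
\Ll K=\delta_0+K',\qquad K'\in C_c^\infty(\R^{1+d}),\qquad K'=0\text{ near }0 .
\end{equation}
Let $(\Pi,\Gamma)$ be a model that is admissible for $K$ and smooth, meaning that $(z,z')\mapsto(\Pi_z\tau)(z')$ is smooth for each $\tau$. Put $\xi=\Pi_z\Xi$. Fix a sufficiently large compact neighbourhood $\mathfrak K$ of $\bar D$, depending only on $D$ and $\delta$, and set
\[
[\Pi;\tau]=\sup_{z\in\mathfrak K}\ \sup_{r\le1}\ \sup_\varphi\ r^{-|\tau|}|\langle\Pi_z\tau,\varphi_z^r\rangle| ,
\]
where $\varphi$ is supported in $B$ and has $C^3$ norm at most one. The size of the model is measured by
\begin{equation}\label{e:N}
N=\max\Big\{1,\ |\mm|^{1/2},\ [\Pi;\tau]^{\frac1{\delta\nn(\tau)}}:\ |\tau|<0\Big\}.
\end{equation}

\subsection{The renormalised equation}
Fix $\gamma\in(\max\{2-2\delta,1+\delta\},2)$ and let $P(\Phi)=-\Phi^3+\mm\Phi$. For $(v_\one,v_X)\in\R\times\R^d$ consider the equation
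\begin{equation}\label{e:jet}
\bU=v_\one\one+v_X\cdot X+\Qq_{<\gamma}\Ii\big(\Xi+P(\bU)\big),\qquad \bU\in\Uu,
\end{equation}
where $v_X\cdot X$ involves only the spatial monomials. The right hand side raises the lowest degree in a difference of two arguments by at least $2\delta$. Hence there is a unique solution $\bU(v_\one,v_X)$.

\begin{lemma}\label{l:jet}
\begin{enumerate}
\item[(a)] $\mathbf W=\Qq_{<0}\bU(v_\one,v_X)$ does not depend on $(v_\one,v_X)$ and contains only trees with $\nn$ odd. The function $W=\Pi_z\mathbf W$ does not depend on $z$.
\item[(b)] $\Qq_{<1+\delta}\bU(v_\one,v_X)=\bU_0+v_\one\mathbf E+v_X\cdot X$ for fixed $\bU_0,\mathbf E\in\Uu$, and $\mathbf E-\one$ contains only trees of degree at least $\delta$.
\item[(c)] Let $\phi$ and $\nabla\phi$ be continuous and put $v=\phi-W$. For each $z$ there is a unique $(v_\one,v_X)$ such that $\Pi_z\bU(v_\one,v_X)$ and $\phi$ have the same value and the same spatial gradient at $z$. One has $v_\one=v(z)$. With these parameters set
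\[
P^\diamond(\phi)(z)=\big(\Pi_zP(\bU(v_\one,v_X))\big)(z).
\]
Then there are smooth functions $c_0,c_1,c_2,b$, depending only on the model and on $\mm$, such that
\begin{equation}\label{e:local}
P^\diamond(\phi)=-v^3+c_2v^2+c_1v+c_0+b\cdot\nabla v .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Give $v_\one$ weight $1$, and give $v_X$ and $\mm$ weight $2$. By induction on \eqref{e:jet}, the coefficient of $\tau$ in $\bU$ is a homogeneous polynomial of weight $|\tau|+1-\delta\nn(\tau)$. The coefficient of $\tau$ in $P(\bU)$ is homogeneous of weight $|\tau|+3-\delta\nn(\tau)$.

(a) A product of three trees of $\Uu$, one of which has non-negative degree, has degree above $-2$. So $\mathbf W=\Ii\Xi-\Qq_{<0}\Ii(\mathbf W^3)$, which gives the first two claims. It also shows that the trees in $\mathbf W$ contain no monomials and no planted subtrees of positive degree. They are thus fixed by $\Gamma$.

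(b) If $\nn(\tau)\ge1$ and $|\tau|<1+\delta$, the weight is $0$ or $1$. In the second case the coefficient is a multiple of $v_\one$ and $|\tau|=\delta\nn(\tau)\ge\delta$.

(c) The function $\Pi_z\tau$ vanishes at $z$ if $|\tau|>0$, and so does its gradient if $|\tau|>1$. Hence $v_\one=v(z)$ and, by (b), $v_X=\nabla v(z)+e_0(z)+e_1(z)v(z)$ with smooth $e_0,e_1$. Only trees with $|\tau|\le0$ contribute to $P^\diamond$. The tree $\one$ contributes $-v_\one^3+\mm v_\one$. All the others have $\nn(\tau)\ge1$, so their coefficients have weight at most $2$.
\end{proof}

\begin{definition}
Let $h$ be smooth. A solution with forcing $h$ is a smooth function $\phi$ such that
\begin{equation}\label{e:eq}
\Ll\phi=P^\diamond(\phi)+\xi+h .
\end{equation}
Its remainder is $v=\phi-W$.
\end{definition}

This is the notion of solution of \cite[Section 7]{CMW}, with a mass and a forcing added. For the BPHZ model, $P^\diamond(\phi)$ is $-\phi^3$ plus a constant multiple of $\phi$; see Section \ref{ss:gauss}.

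\section{Main result}\label{s:main}

\subsection{Statement of main theorem}

\begin{theorem}\label{t:main}
Let $\phi$ solve \eqref{e:eq} on $D$, let $R\in(0,1)$ and let $\Lambda\ge\max\{1/R,N\}$. For every $p\in(1,\infty]$,
\begin{equation}\label{e:main1}
\|v\|_{L^{3p}(D_R)}\le C\max\big\{\Lambda,\ \|h\|_{L^p(D)}^{1/3}\big\}.
\end{equation}
For $p<\infty$ put $q=3p-2$ and $K_p=q(p-1)^{p-1}p^{-p}$, so that $K_2=1$. Then for all $\beta>0$ and $t\in(R^2,1]$,
\begin{align}
\int_{D_R}|v|^{3p}&\le(1+\beta)\int_D|h|^p+C_\beta\Lambda^{3p},\label{e:main2}\\
\int_{\Oo_R}|v(t)|^{q}&\le(1+\beta)K_p\int_{t-\Lambda^{-2}}^t\int_\Oo|h|^p+C_\beta\Lambda^{q}.\label{e:main3}
\end{align}
\end{theorem}

\begin{remark}\label{r:compare}
The bound in \cite{CMW} is formulated for local products. We use Hairer's models, as \cite{CG} does, so that the BPHZ theorem applies directly. As a result the maximum in \eqref{e:N} runs over the standard list of trees, which also allows monomials at inner nodes. The exponents are the same as in \eqref{e:CMW}. Our argument is restricted to the scalar cubic equation, whereas \cite{CG} allows systems and more general non-linearities. For $h=0$ we do not improve the supremum bound itself.
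\end{remark}

\subsection{Proof of Theorem \ref{t:main}}
We rely on three lemmas. Throughout, $\eps_0>0$ is a sufficiently small constant.

\begin{lemma}[Normal form]\label{l:normal}
Let $z_0=(t_0,x_0)$ lie within distance $1$ of $D$, and let $(rN)^\delta\le\eps\le\eps_0$. There are
\begin{itemize}
\item a smooth diffeomorphism $\Theta(t,x)=(t,\theta(t,x))$ from $B$ onto a neighbourhood of $Q$,
\item a smooth function $g$ on $Q$,
\item a smooth symmetric matrix $a=(a^{ij})$ and a smooth function $k$ on $\R^{1+d}$, with $a-I$ and $k$ supported in $B$,
\end{itemize}
which satisfy
\begin{equation}\label{e:small}
\|\theta-x\|_\infty+\|\nabla\theta-I\|_\infty+\|g-1\|_\infty+\|a-I\|_{C^\delta}+\|k\|_{\mathrm{Lip}}\les\eps
\end{equation}
and have the following property. Let $\phi$ solve \eqref{e:eq} on $B(z_0,r)\cap\{t\le t_0+r^2T\}$, and put $\hat v(z)=rv(z_0+r\cdot z)$ and $\hat h(z)=r^3h(z_0+r\cdot z)$. Then there are smooth functions $u$ and $\tilde h$ on $Q_T$ with
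\begin{equation}\label{e:compare}
u\circ\Theta=(1+O(\eps))\hat v+O(\eps),\qquad \tilde h\circ\Theta=(1+O(\eps))\hat h+O(\eps),
\end{equation}
such that, with $A=\partial_t-a^{ij}\partial_i\partial_j$,
\begin{equation}\label{e:normal}
Au=-g^2u^3+(Ak)u^2+\tilde h\qquad\text{on }Q_T .
\end{equation}
\end{lemma}

We denote the new space variable by $y$. Fix $\eta(t,y)=\eta_1(t)\eta_2(y)$ supported in the interior of $Q$, where $\eta_1,\eta_2$ are smooth, take values in $[0,1]$ and equal $1$ near the origin.

\begin{lemma}[Differential inequality]\label{l:ineq}
Let $q>1$ and $\zeta=\eta^{q+2}$. Suppose that \eqref{e:small} and \eqref{e:normal} hold with $\eps$ small, depending on $q$. Then there is a smooth function $U=(1+O(\eps))\ju^q$ on $Q_T$ such that
\begin{equation}\label{e:ineq}
\frac1qA(\zeta U)+(1-C\eps)\,\zeta\ju^{q+2}\le(1+C\eps)\,\zeta\ju^{q-1}|\tilde h|+C_\eps .
\end{equation}
\end{lemma}

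\begin{lemma}[Adjoint weight]\label{l:weight}
For $a$ as in Lemma \ref{l:normal} there is a smooth function $\rho=1+O(\eps)$ with $\partial_t\rho+\partial_i\partial_j(a^{ij}\rho)=0$.
\end{lemma}

Fix a small $\eps$ and set $r=\eps^{1/\delta}/\Lambda$. Then $(rN)^\delta\le\eps$ and $2r\le1/\Lambda\le R$. In particular, if $B(z_0,r)$ meets $D_R$, then $B(z_0,r)\cap\{t\le1\}\subset D$.

\medskip\noindent\emph{Step 1: the case $p=\infty$.}
Take $z_0\in D_R$, $T=0$ and $q=2$. At a point where $\zeta U$ is maximal on $Q_0$ we have $A(\zeta U)\ge0$. At this point \eqref{e:ineq} gives
\[
(\eta\ju)^4\les\eta\ju\,\|\tilde h\|_\infty+1 .
\]
Since $\zeta U\les(\eta\ju)^2$, it follows that $\max\zeta U\les(1+\|\tilde h\|_\infty^{1/3})^2$. We have $\eta(\Theta(0))=1$, so \eqref{e:compare} yields $|v(z_0)|\les r^{-1}+\|h\|_{L^\infty(D)}^{1/3}$. This is \eqref{e:main1}.

\medskip\noindent\emph{Step 2: local integral estimates.}
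Let $p<\infty$ and $q=3p-2$, so that $q+2=3p$ and $q-1=3(p-1)$. By Lemma \ref{l:weight}, $\frac d{dt}\int\rho\zeta U\,dy=\int\rho A(\zeta U)\,dy$. Multiply \eqref{e:ineq} by $\rho$ and integrate over $Q_T$. This gives
\[
\frac{1-C\eps}q\int(\zeta\ju^q)(T,y)\,dy+(1-C\eps)\int_{Q_T}\zeta\ju^{3p}
\le(1+C\eps)\int_{Q_T}\zeta\ju^{3(p-1)}|\tilde h|+C_\eps .
\]
For $\mathsf x,\mathsf y\ge0$ we have
\[
\mathsf x^{p-1}\mathsf y\le\frac{p-1}p\mathsf x^p+\frac1p\mathsf y^p,\qquad
\mathsf x^{p-1}\mathsf y-\mathsf x^p\le\frac{(p-1)^{p-1}}{p^p}\mathsf y^p .
\]
Applying these with $\mathsf x=\ju^3$ and $\mathsf y=(1+C\eps)|\tilde h|$ we obtain
\begin{align*}
\int_{Q_T}\zeta\ju^{3p}&\le(1+C\eps)\int_{Q_T}\zeta|\tilde h|^p+C_\eps,\\
\int(\zeta\ju^q)(T,y)\,dy&\le(1+C\eps)K_p\int_{Q_T}\zeta|\tilde h|^p+C_\eps .
\end{align*}
We now return to the variable $x$. The Jacobian of $\Theta$ is $1+O(\eps)$. On $B$ we have $\zeta_-\le\zeta\circ\Theta\le\zeta_+$, where $\zeta_-=(\zeta-C\eps)_+$ and $\zeta_+=(\zeta+C\eps)1_B$. By \eqref{e:compare}, $|\hat v|\le(1+C\eps)\ju\circ\Theta$ and $|\tilde h\circ\Theta|^p\le(1+C\eps)|\hat h|^p+C$. Therefore
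\begin{align}
\int_{t<T}\zeta_-|\hat v|^{3p}&\le(1+C\eps)\int_{t<T}\zeta_+|\hat h|^p+C_\eps,\label{e:loc1}\\
\int(\zeta_-|\hat v|^q)(T,x)\,dx&\le(1+C\eps)K_p\int_{t<T}\zeta_+|\hat h|^p+C_\eps.\label{e:loc2}
\end{align}

\medskip\noindent\emph{Step 3: averaging over the base-point.}
Apply \eqref{e:loc1} with $T=(1-t_0)/r^2$, and integrate over all $z_0$ for which $B(z_0,r)$ meets $D_R$. These points form a set of bounded measure. By Fubini's theorem,
\[
\Big(\int\zeta_-\Big)r^{3p}\int_{D_R}|v|^{3p}\le(1+C\eps)\Big(\int\zeta_+\Big)r^{3p}\int_D|h|^p+C_\eps .
\]
Since $\int\zeta_+\le(1+C\eps)\int\zeta_-$, we get \eqref{e:main2} on choosing $\eps$ small in terms of $\beta$. This also proves \eqref{e:main1} for $p<\infty$.

Next apply \eqref{e:loc2} with $t_0=t$ and $T=0$, and integrate over the points $x_0$ at distance less than $r$ from $\Oo_R$. We have $\zeta_+(t',\cdot)\le\zeta_+(0,\cdot)$ for all $t'$, and $3p-2=q$. Hence
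\[
\Big(\int\zeta_-(0,\cdot)\Big)r^q\int_{\Oo_R}|v(t)|^q\le(1+C\eps)K_p\Big(\int\zeta_+(0,\cdot)\Big)r^q\int_{t-r^2}^t\int_\Oo|h|^p+C_\eps .
\]
As $r\le1/\Lambda$, this gives \eqref{e:main3}.\qed

\section{Proof of the intermediate results}\label{s:lemmas}

\subsection{A technical lemma}
We need an inverse of $\Ll$ on modelled distributions which scales correctly on $B(z_0,r)$. Fix $z_0,r,\eps$ as in Lemma \ref{l:normal}. Since $N\ge1$ we have $r\le\eps_0^{1/\delta}$. Fix also $\kappa\in(0,1)$ with $\kappa\le\gamma-2+2\delta$.

The map $\mathsf S\tau=N^{\delta\nn(\tau)}\tau$ is multiplicative and commutes with $\Ii$. Hence $(\Pi\mathsf S^{-1},\mathsf S\Gamma\mathsf S^{-1})$ is an admissible model. Its seminorms on trees of negative degree are at most one, so it is bounded by a constant by (A1). Consequently, if we measure coefficients by
\[
|\mathbf a|_\tau=N^{\delta\nn(\tau)}|\langle\tau,\mathbf a\rangle| ,
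\]
then the bounds on $\Pi$ and $\Gamma$ and the estimates (A2)--(A4) hold with constants independent of the model. We use this convention for the rest of the section.

For a modelled distribution $\bff\in\Dd^\alpha$ on $B(z_0,2r)$ define
\[
\|\bff\|_\alpha=\max_{|\tau|<\alpha}\Big(\sup_z r^{|\tau|}|\bff(z)|_\tau+\sup_{z\ne z'}r^\alpha\frac{|\bff(z)-\Gamma_{zz'}\bff(z')|_\tau}{|z-z'|^{\alpha-|\tau|}}\Big).
\]
Rescale the ball to $B(0,2)$ and multiply the coefficient of $\tau$ by $r^{|\tau|}$. This turns $\|\cdot\|_\alpha$ into the usual norm, and it preserves products and the bounds on $\Gamma$. So (A3) holds for these norms uniformly in $r$, and truncation to a lower degree is bounded. In particular, for $\Uu$-valued $\Psi_i$,
\begin{equation}\label{e:prod}
\|\Qq_{<\kappa}(\Psi_1\Psi_2\Psi_3)\|_\kappa\les\|\Psi_1\|_\gamma\|\Psi_2\|_\gamma\|\Psi_3\|_\gamma .
\end{equation}
We omit $\Qq_{<\kappa}$ from the notation below.

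\begin{lemma}\label{l:G}
There is a linear map $\Gg$ from $\Vv$-valued elements of $\Dd^\kappa$ to $\Uu$-valued elements of $\Dd^\gamma$, both on $B(z_0,2r)$, with $\|\Gg\bff\|_\gamma\les r^2\|\bff\|_\kappa$. On $B(z_0,r)$ it satisfies $\Ll\Rr\Gg\bff=\Rr\bff$, and $\Gg\bff-\Qq_{<\gamma}\Ii\bff$ takes values in the span of $\one,X_1,\dots,X_d$.
\end{lemma}

\begin{proof}
Let $\|\bff\|_\kappa\le1$. Let $\chi$ be a rescaled copy of a fixed cut-off, equal to $1$ on $B(z_0,r)$ and supported in $B(z_0,3r/2)$. Let $\tilde\bff$ be the product of $\bff$ with the Taylor lift of $\chi$ in $\Dd^3$, extended by zero. Since $\kappa<3\delta$, (A3) gives $\|\tilde\bff\|_\kappa\les1$.

We claim that the usual $\Dd^\kappa$ norm of $\tilde\bff$ on $B(z_0,10)$ is $\les r^{-\kappa}$. The coefficients are $\les r^{-|\tau|}\le r^{-\kappa}$. Increments within $B(z_0,2r)$ are controlled by $\|\tilde\bff\|_\kappa$. If one of $z,z'$ is in the support and the other is outside $B(z_0,2r)$, then $|z-z'|\ge r/2$, and
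\[
|\tilde\bff(z)-\Gamma_{zz'}\tilde\bff(z')|_\tau\les\sum_{|\tau|\le|\sigma|<\kappa}r^{-|\sigma|}|z-z'|^{|\sigma|-|\tau|}\les r^{-\kappa}|z-z'|^{\kappa-|\tau|}.
\]
This proves the claim. By (A4), the usual $\Dd^{2+\kappa}$ norm of $\Kk\tilde\bff$ on $B(z_0,3)$ is $\les r^{-\kappa}$.

Let $\pi$ be the polynomial of parabolic degree at most $2$ whose Taylor lift $\boldsymbol\pi$ satisfies $\Kk\tilde\bff(z_0)=\Ii\bff(z_0)+\boldsymbol\pi(z_0)$. Put $\mathbf H=\Kk\tilde\bff-\boldsymbol\pi$. It has the same increments as $\Kk\tilde\bff$, and $|\mathbf H(z_0)|_\tau\les r^{2-|\tau|}$. Comparing $\mathbf H(z)$ with $\Gamma_{zz_0}\mathbf H(z_0)$ gives $\|\mathbf H\|_{2+\kappa}\les r^2$.

The function $\Rr\tilde\bff$ is supported in $B(z_0,2r)$ and $K'$ vanishes near $0$. So \eqref{e:K} gives
\[
\Ll\Rr\mathbf H=\Rr\bff-\Ll\pi\qquad\text{on }B(z_0,r).
\]
Test this against $\varphi_{z_0}^r$, where $\varphi\in C_c^\infty(B)$ has integral one. By (A2), $\langle\Rr\bff,\varphi_{z_0}^r\rangle=O(1)$ and
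\[
\langle\Rr\mathbf H,\Ll^*\varphi_{z_0}^r\rangle=r^{-2}\langle\Rr\mathbf H,(\Ll^*\varphi)^r_{z_0}\rangle=O(1).
\]
Hence the constant $\Ll\pi$ is $O(1)$. Define $\Gg\bff$ as the truncation below $\gamma$ of the sum of $\mathbf H$ and the Taylor lift of $(t-t_0)\Ll\pi$.
\end{proof}

\subsection{Proof of Lemma \ref{l:normal}}

\noindent\emph{Step 1: a family of small solutions.}
For $\alpha=(\alpha_0,\dots,\alpha_d)$ let $\mathbf A_\alpha$ be the Taylor lift of $\alpha_0+\alpha_i(x-x_0)_i/r$. Consider the equation
\begin{equation}\label{e:fp}
\Psi=r\,\Ii\Xi+\mathbf A_\alpha+r^{-2}\Gg(r^2\mm\Psi-\Psi^3)
\end{equation}
for a $\Uu$-valued $\Psi\in\Dd^\gamma$ on $B(z_0,2r)$. We have
\[
\|r\Ii\Xi\|_\gamma=(rN)^\delta\le\eps,\qquad r^2|\mm|\le\eps,\qquad\|\mathbf A_\alpha\|_\gamma\les|\alpha| .
\]
By \eqref{e:prod} and Lemma \ref{l:G}, for $|\alpha|<\eps$ the right hand side of \eqref{e:fp} is a contraction on a ball of radius $C\eps$. It is polynomial in $(\Psi,\alpha)$, so the fixed point $\Psi^\alpha$ is smooth in $\alpha$. Put
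\[
G_j=\partial_{\alpha_j}\Psi^\alpha|_{\alpha=0}\quad(0\le j\le d),\qquad G_*=\tfrac12\partial_{\alpha_0}^2\Psi^\alpha|_{\alpha=0}.
\]
With $\mathbf M=r^2\mm-3(\Psi^0)^2$ these solve
\[
G_j=\partial_{\alpha_j}\mathbf A_\alpha+r^{-2}\Gg(\mathbf MG_j),\qquad G_*=r^{-2}\Gg(\mathbf MG_*-3\Psi^0G_0^2).
\]
Therefore
\begin{equation}\label{e:Gsmall}
\|\Psi^0\|_\gamma+\|G_j-\partial_{\alpha_j}\mathbf A_\alpha\|_\gamma+\|G_*\|_\gamma\les\eps .
\end{equation}

Let $\Phi^\alpha=\Psi^\alpha/r$ and $\psi^\alpha=\Rr\Phi^\alpha$. Then $\Phi^\alpha=\Ii\Xi+r^{-1}\mathbf A_\alpha+\Gg P(\Phi^\alpha)$. By Lemma \ref{l:G}, $\Phi^\alpha(z)$ solves \eqref{e:jet} for each $z\in B(z_0,r)$, with parameters depending on $z$ and $\alpha$. Since the model is smooth, (A2) gives
\[
\psi^\alpha(z')-(\Pi_z\Phi^\alpha(z))(z')=\big(\Pi_{z'}(\Phi^\alpha(z')-\Gamma_{z'z}\Phi^\alpha(z))\big)(z')=O(|z'-z|^\gamma),
\]
with a constant that we do not need to control. As $\gamma>1$, the parameters are those of Lemma \ref{l:jet}(c). Thus $\Rr P(\Phi^\alpha)=P^\diamond(\psi^\alpha)$, and
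\begin{equation}\label{e:psi}
\Ll\psi^\alpha=P^\diamond(\psi^\alpha)+\xi+e\quad\text{on }B(z_0,r),\qquad e=K'*\xi .
\end{equation}
Here $e$ does not depend on $\alpha$, and $r^3|e|\les r^3N^\delta\le\eps$. The functions $\psi^\alpha$ and $\nabla\psi^\alpha$ are H\"older continuous, so $\psi^\alpha$ is smooth by \eqref{e:local} and parabolic regularity. They are also bounded linear images of $\Psi^\alpha$, so \eqref{e:psi} can be differentiated in $\alpha$. Finally, $r(\psi^0-W)=\langle\one,\Psi^0\rangle=O(\eps)$.

\medskip\noindent\emph{Step 2: the equation for a difference.}
For $z\in B$ write $\hat z=z_0+r\cdot z$. Let $w(z)=r(\phi-\psi^0)(\hat z)$ and $w^\alpha(z)=r(\psi^\alpha-\psi^0)(\hat z)$. By \eqref{e:local} there are smooth functions $V,Y,\hat b$, independent of $\phi$ and $\alpha$, such that with $\Ll_0=\Ll-V-\hat b\cdot\nabla$,
\[
\Ll_0w=-w^3+Yw^2+\hat h-r^3e(\hat z),\qquad \Ll_0w^\alpha=-(w^\alpha)^3+Y(w^\alpha)^2 .
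\]
No bound on $V$, $Y$ or $\hat b$ will be needed. Let $g_j(z)=\langle\one,G_j(\hat z)\rangle$ for $j\in\{0,\dots,d,*\}$. These are the corresponding derivatives of $w^\alpha$ at $\alpha=0$, where $w^0=0$. So
\[
\Ll_0g_j=0\quad(0\le j\le d),\qquad\Ll_0g_*=Yg_0^2 ,
\]
and all $g_j$ are smooth. By \eqref{e:Gsmall}, $g_0=1+O(\eps)$. Define
\[
u=\frac w{g_0},\qquad\theta_i=\frac{g_i}{g_0},\qquad k=\frac{g_*}{g_0},\qquad\tilde h=\frac{\hat h-r^3e(\hat z)}{g_0},\qquad g=g_0 .
\]
The conjugated operator is
\[
A=g_0^{-1}\Ll_0\,g_0=\partial_t-\Delta-(\hat b+2\nabla\log g_0)\cdot\nabla .
\]
It satisfies $A\theta_i=0$ and $Ak=Yg_0$. Hence $Au=-g^2u^3+(Ak)u^2+\tilde h$.

\medskip\noindent\emph{Step 3: regularity of the quotients.}
By Lemma \ref{l:jet}(b), on $B(z_0,r)$ the components of $\Phi^\alpha$ below degree $1+\delta$ are affine in the parameters $(v_\one,v_X)$. Differentiating in $\alpha$ gives
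\begin{equation}\label{e:affine}
\Qq_{<1+\delta}G_j(\hat z)-g_j(z)\mathbf E\in\operatorname{span}\{X_1,\dots,X_d\},\qquad j\in\{0,\dots,d,*\}.
\end{equation}
In particular, every component of $G_0$ other than $\one$ has degree at least $\delta$. Taking the $\one$-component of the increment of $G_0$ and using \eqref{e:Gsmall} we find
\begin{equation}\label{e:g0}
|g_0(z')-g_0(z)|\les\eps|z'-z|^\delta .
\end{equation}

Now let $j\in\{1,\dots,d,*\}$, put $\vartheta=g_j/g_0$, and fix $z\in B$. The terms in $\mathbf E$ cancel in $G_j(\hat z)-\vartheta(z)G_0(\hat z)$. This element is therefore $r^{-1}\ell(z)\cdot X$ plus trees $\tau$ of degree at least $1+\delta$. By \eqref{e:Gsmall} the latter have coefficients $\les\eps r^{-|\tau|}$. Moreover $\ell(z)$ is within $C\eps$ of the $j$-th unit vector if $j\le d$, and $\ell(z)=O(\eps)$ if $j=*$.

Take the $\one$-component of the increment of $G_j-\vartheta(z)G_0$ between $\hat z$ and $\hat z'$, with $\vartheta(z)$ frozen. Taylor lifts of affine functions have zero increments, so
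\[
g_j(z')-\vartheta(z)g_0(z')=\ell(z)\cdot(x'-x)+O(\eps|z'-z|^{1+\delta}).
\]
Dividing by $g_0(z')$ and using \eqref{e:g0},
\[
\vartheta(z')-\vartheta(z)=\frac{\ell(z)}{g_0(z)}\cdot(x'-x)+O(\eps|z'-z|^{1+\delta}),\qquad z,z'\in B .
\]
This identifies $\nabla\vartheta=\ell/g_0$. Comparing the expansions around two base-points shows that $\nabla\vartheta$ has $\delta$-H\"older seminorm $O(\eps)$. Together with \eqref{e:Gsmall} we obtain, on $B$,
\[
\|\theta-x\|_{\mathrm{Lip}}+\|\nabla\theta-I\|_{C^\delta}+\|k\|_{\mathrm{Lip}}\les\eps .
\]

\medskip\noindent\emph{Step 4: change of coordinates.}
It follows that $\Theta(t,x)=(t,\theta(t,x))$ is a smooth diffeomorphism of $B$ onto a set containing $B(0,\frac34)$, and that it is bi-Lipschitz for the parabolic distance. Since $A\theta_i=0$, the chain rule gives
\[
A(G\circ\Theta)=(\partial_tG-a^{ij}\partial_i\partial_jG)\circ\Theta,\qquad a^{ij}\circ\Theta=\nabla\theta_i\cdot\nabla\theta_j ,
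\]
for every smooth $G$. We express $u,k,g,\tilde h$ in the new coordinates, keeping their names. We then multiply $a-I$ and $k$ by a fixed cut-off which is supported in $B(0,\frac34)$ and equals $1$ near $Q$. This gives \eqref{e:small} and \eqref{e:normal}. Since $\hat v=w+O(\eps)$, we also have \eqref{e:compare}.\qed

\subsection{Proof of Lemma \ref{l:ineq}}
Write $\langle\mathsf p,\mathsf p'\rangle_a=a^{ij}\mathsf p_i\mathsf p'_j$ and $|\mathsf p|_a^2=\langle\mathsf p,\mathsf p\rangle_a$. Let $k'$ be smooth and let $J=1+k'u$. Where $J>0$, the chain rule gives
\begin{equation}\label{e:mobius}
A\Big(\frac uJ\Big)=\frac{Au-u^2Ak'}{J^2}+\frac2{J^3}\Big(k'|\nabla u|_a^2+2u\langle\nabla u,\nabla k'\rangle_a-u^3|\nabla k'|_a^2\Big),
\end{equation}
and $\nabla(u/J)=J^{-2}(\nabla u-u^2\nabla k')$.

\medskip\noindent\emph{Step 1: a single level.}
Let $\mu\in\{1,2,4,\dots\}$ and $k_\mu=k-k*\varphi_0^{1/\mu}$, where $\varphi\in C_c^\infty(B)$ has integral one. The Lipschitz bound on $k$ gives
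\[
|k_\mu|\les\eps/\mu,\qquad|\nabla k_\mu|\les\eps,\qquad|A(k-k_\mu)|\les\eps\mu .
\]
On the set $\{|u|<4\mu\}$ define $u_\mu=u/(1+k_\mu u)$. There the denominator is $1+O(\eps)$. By \eqref{e:normal},
\[
Au-u^2Ak_\mu=-g^2u^3+\tilde h+u^2A(k-k_\mu).
\]
Inserting this in \eqref{e:mobius} and using $\mu|\nabla u|\le\mu^3+|\nabla u|^2/\mu$, we get
\begin{equation}\label{e:level}
\begin{aligned}
u_\mu&=u+O(\eps\mu),\\
\nabla u_\mu&=\nabla u+O(\eps)(|\nabla u|+\mu^2),\\
Au_\mu&=\tilde h-u^3+O(\eps)\big(\mu^3+|\tilde h|+|\nabla u|^2/\mu\big).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: gluing the levels.}
Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_\mu\chi(\mathsf x/\mu)=1$ for $\mathsf x\ge1$. Let $S(u)=\ju^q$ and $S_\mu(u)=S(u)\chi(\ju/\mu)$. Then $\sum_\mu S_\mu=S$ and $|S_\mu^{(j)}|\les\mu^{q-j}$ for $j\le3$. Define
\[
U=\sum_\mu S_\mu(u_\mu)\,1_{\{|u|<4\mu\}} .
\]
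If $3\mu\le|u|<4\mu$, then $|u_\mu|>2\mu$ and the summand vanishes. Each summand is therefore smooth. At a given point, only the boundedly many $\mu\in[\ju/5,4\ju]$ contribute to $U$, to $S(u)$, or to their derivatives. For these, $S_\mu^{(j)}(u_\mu)=S_\mu^{(j)}(u)+O(\eps\mu^{q-j})$ for $j\le2$.

We insert this and \eqref{e:level} in
\[
A\big(S_\mu(u_\mu)\big)=S_\mu'(u_\mu)Au_\mu-S_\mu''(u_\mu)|\nabla u_\mu|_a^2
\]
and sum over $\mu$. The result is $U=(1+O(\eps))\ju^q$, together with
\begin{align*}
|\nabla U|&\les\ju^{q-1}|\nabla u|+\eps\ju^{q+1},\\
AU&=S'(u)(\tilde h-u^3)-S''(u)|\nabla u|^2+O(\eps)\big(\ju^{q+2}+\ju^{q-1}|\tilde h|+\ju^{q-2}|\nabla u|^2\big).
\end{align*}
Next we use
\[
|S'(u)|\le q\ju^{q-1},\quad S'(u)u^3\ge q\ju^{q+2}-2q\ju^q,\quad S''(u)\ge q\min\{1,q-1\}\ju^{q-2}.
\]
The last inequality is where $q>1$ is needed. For small $\eps$ there is thus a $c>0$, depending only on $q$, with
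\begin{equation}\label{e:AU}
\frac1qAU+(1-C\eps)\ju^{q+2}+c\ju^{q-2}|\nabla u|^2\le(1+C\eps)\ju^{q-1}|\tilde h|+2\ju^q .
\end{equation}

\medskip\noindent\emph{Step 3: localisation.}
We have $A(\zeta U)=\zeta AU+UA\zeta-2\langle\nabla\zeta,\nabla U\rangle_a$, with $|A\zeta|\les\eta^q$ and $|\nabla\zeta|\les\eta^{q+1}$. By Young's inequality the last two terms are bounded in absolute value by
\[
c\,\zeta\ju^{q-2}|\nabla u|^2+C(\eta\ju)^q+C\eps(\eta\ju)^{q+1}.
\]
The first of these is absorbed by the gradient term in \eqref{e:AU}. The other two, and the term $2\zeta\ju^q$, are at most $C\eps(\eta\ju)^{q+2}+C_\eps$. Since $(\eta\ju)^{q+2}=\zeta\ju^{q+2}$, this proves \eqref{e:ineq}.\qed

\subsection{Proof of Lemma \ref{l:weight}}
Let $\check{\mathsf P}$ be the backward heat kernel. By (A5) and \eqref{e:small}, the map
\[
\rho\mapsto\partial_i\partial_j\check{\mathsf P}*\big((a^{ij}-\delta^{ij})\rho\big)
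\]
has norm $O(\eps)$ on $C^\delta(\R^{1+d})$. A Neumann series gives a solution of $\rho=1+\partial_i\partial_j\check{\mathsf P}*((a^{ij}-\delta^{ij})\rho)$ with $\|\rho-1\|_{C^\delta}\les\eps$. Applying $-\partial_t-\Delta$ gives the required equation in the sense of distributions. Since $a$ is smooth, so is $\rho$.\qed

\section{Tail estimates}\label{s:tails}

\subsection{Setting and statement}\label{ss:gauss}
Let either $d\in\{2,3\}$ and $s=0$, or $d=4$ and $s\in(0,1)$. Let $\xi$ be the centred stationary Gaussian field on $\R^{1+d}$ whose Cameron--Martin space $\Hh$ has the norm
\[
\|h\|_\Hh=\big\|(1-\partial_t^2+\Delta^2)^{s/4}h\big\|_{L^2}.
\]
For $s=0$ this is space-time white noise. Fix an irrational $\delta$ slightly below $2+s-d/2$. Let $\varrho\ge0$ be a smooth compactly supported function of integral one which is even in each spatial coordinate. For a distribution $h$ write $h_n=h*\varrho_0^{2^{-n}}$.

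Consider the BPHZ model \cite{BHZ} of $\xi_n$. It is a smooth admissible model, obtained from $\xi_n$ by a deterministic map. Let $N_n(\xi)$ and $W_n(\xi)$ be the corresponding quantities from Section \ref{s:setting}. We use the following known facts.

\begin{itemize}
\item[(P1)] The BPHZ models converge in probability as $n\to\infty$ \cite{HS24}; see also \cite{CH}. The hypotheses are a spectral gap inequality for the parabolic Sobolev space $\Hh$, which holds as $\xi$ is Gaussian, and that trees with several noises have degree above $-(d+2)/2$. The latter holds because $-3+3\delta>-(d+2)/2$. In particular there is an $N_*$ with $\PP(N_n\le N_*)\ge\frac12$ for all $n$.
\item[(P2)] For this model $P^\diamond(\phi)=-\phi^3+C_n\phi$ with a deterministic constant $C_n$ \cite[Theorem 3.25 and Section 2.8.2]{BCCH}; compare \cite[Section 8]{CMW}. The other possible counterterms, multiples of $1$, $\phi^2$ and $\partial_i\phi$, vanish because the law of $\xi_n$ is invariant under sign change and under spatial reflections.
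\item[(P3)] The BPHZ constants vanish on trees with $\nn$ odd. So replacing $\xi$ by $-\xi$ multiplies $\Pi_z\tau$ by $(-1)^{\nn(\tau)}$. By Lemma \ref{l:jet}(a), $N_n$ is even in $\xi$ and $W_n$ is odd.
\end{itemize}

Let $\phi_n$ be any random smooth functions which almost surely satisfy
\begin{equation}\label{e:spde}
\Ll\phi_n=-\phi_n^3+C_n\phi_n+\xi_n\qquad\text{on }D .
\end{equation}
Their initial and boundary values may depend on $n$ and on the noise in an arbitrary way.

\begin{theorem}\label{t:tails}
Fix $R\in(0,1)$. Let $(\mathsf L,\nu)$ be one of the following:
\begin{enumerate}
\item[(i)] $\mathsf L(\phi)=\int_{\Oo_R}\phi(t,\cdot)f$ and $\nu=4+2s$, where $t\in(R^2,1]$ and $\|f\|_{L^{4/3}(\Oo_R)}=1$;
\item[(ii)] $\mathsf L(\phi)=\int_{D_R}\phi F$ and $\nu=6$, where $\|F\|_{L^{6/5}(D_R)}=1$.
\end{enumerate}
There are constants $c_-,c_+,\lambda_0\in(0,\infty)$, independent of the choice of the $\phi_n$, such that for all $\lambda\ge\lambda_0$
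\[
e^{-c_+\lambda^\nu}\le\liminf_{n\to\infty}\PP\big(\mathsf L(\phi_n)>\lambda\big)\le\sup_n\PP\big(\mathsf L(\phi_n)>\lambda\big)\le e^{-c_-\lambda^\nu}.
\]
If $s=0$, then any $c_-<\frac12<c_+$ can be used, with $\lambda_0$ depending on this choice.
\end{theorem}

Now let $d=3$ and $s=0$. On a torus, the solutions of \eqref{e:spde} converge to the $\Phi^4_3$ dynamics \cite{Hai14}, which is global and has an invariant measure \cite{MW17}. This is the $\Phi^4_3$ measure. In our normalisation its formal density is $\exp(-\int|\nabla\phi|^2-\frac12\int\phi^4)$, up to a mass term.

\begin{corollary}\label{c:measure}
Let $\mu$ be the $\Phi^4_3$ measure on a torus, for any value of $\mm$, or a weak limit of these measures as the torus grows. Let $f\ne0$ be smooth and compactly supported, in the interior of a fundamental domain in the first case. Then
\[
\lim_{\lambda\to\infty}\lambda^{-4}\log\mu\big(\langle\phi,f\rangle>\lambda\big)=-\tfrac12\|f\|_{L^{4/3}}^{-4}.
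\]
In particular $\int\exp(\beta\langle\phi,f\rangle^4)\,d\mu$ is finite for $\beta<\frac12\|f\|_{L^{4/3}}^{-4}$ and infinite for $\beta>\frac12\|f\|_{L^{4/3}}^{-4}$.
\end{corollary}

\subsection{Response to a large forcing}
The lower bounds rest on the following deterministic statement. It says that under a large forcing which varies slowly in space, every solution follows the ordinary differential equation.

\begin{lemma}\label{l:track}
For all $M\ge1$ and $\beta,R\in(0,1)$ there is a $\lambda_0$ with the following property. Let $N\le M$ and $\lambda\ge\lambda_0$, and let $\phi$ solve \eqref{e:eq} on $D$. Suppose that $\bar v$ is smooth and that, on $D$,
\[
|\bar v|\le M\lambda,\qquad|h|+|\nabla h|\le M\lambda^3,\qquad|\partial_t\bar v+\bar v^3-h|\le\lambda^2 .
\]
Then $|v-\bar v|\le\beta\lambda$ on $D_R$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$. For large $\lambda$, \eqref{e:main1} with $p=\infty$ gives $|v|\les\lambda$ on $D_{R/2}$. Fix $z_0\in D_R$ and a number $L\ge1$, to be chosen below. Apply Lemma \ref{l:normal} with $r=L/\lambda$, $\eps=(rM)^\delta$ and $T=0$. We write $o(1)$ for quantities that tend to zero uniformly as $\lambda\to\infty$ with $L$ fixed.

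We have $\eps=o(1)$, $|u|\les L$ and $|\tilde h|\les L^3$. Put $\tilde u=u/(1+ku)$, so that $\tilde u=u+o(1)$. By \eqref{e:normal}, and \eqref{e:mobius} with $k'=k$,
\[
A\tilde u=-\tilde u^3+\tilde h+o(1)(1+|\nabla\tilde u|^2)\qquad\text{on }Q_0 .
\]
Let $\omega(t)=r\bar v(t_0+r^2t,x_0)$. The hypotheses and \eqref{e:compare} give
\[
\omega'+\omega^3=\tilde h+O(r^3\lambda^2+r^4\lambda^3)+o(1)=\tilde h+o(1).
\]
Put $E=\tilde u-\omega$. Then $|E|\le C_1L$, with $C_1$ independent of $L$. Let $y_0=\theta(0,0)=o(1)$ and
\[
\Upsilon(t,y)=32C_1L\big(|y-y_0|_2^2-t\big).
\]
Then $\Upsilon\ge0$ on $Q_0$, $\Upsilon>E$ on the parabolic boundary of $Q_0$, and $|A\Upsilon|+|\nabla\Upsilon|\les L$.

Suppose that $E(0,y_0)>\beta L/2$. Then $E-\Upsilon$ attains its maximum over $Q_0$ away from the parabolic boundary, at a point where $E>\beta L/2$. At this point $\nabla\tilde u=\nabla\Upsilon$ and $AE\ge A\Upsilon$. Since $\tilde u^3-\omega^3\ge E^3/4$ when $E\ge0$, we obtain
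\[
-CL\le AE=-(\tilde u^3-\omega^3)+o(1)\le-\beta^3L^3/32+o(1).
\]
This is false if we first choose $L$ large and then $\lambda$ large. The same argument applies to $-E$. So $|E(0,y_0)|\le\beta L/2$. By \eqref{e:compare}, $E(0,y_0)=r(v-\bar v)(z_0)+o(1)$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t:tails}}
Define the sets of noise realisations
\[
\mathcal A_n^\pm=\{\xi':\ N_n(\xi')\le N_*,\ \pm\mathsf L(W_n(\xi'))\ge0\}.
\]
By (P1) and (P3), both have probability at least $\frac14$.

Suppose that $\xi=\xi'+h$ with $h\in\Hh$. By (P2), equation \eqref{e:spde} is then exactly \eqref{e:eq} for the model built from $\xi'_n$, with the smooth forcing $h_n$. Note that $\|h_n\|_{L^2}\le\|h_n\|_\Hh\le\|h\|_\Hh$. In what follows $v=\phi_n-W_n(\xi')$.

\medskip\noindent\emph{Step 1: upper bounds.}
Borell's inequality \cite{Bor} states that
\[
\PP\big(\mathcal A+\{\|h\|_\Hh\le\ell\}\big)\ge\mathcal N\big(\mathcal N^{-1}(\PP(\mathcal A))+\ell\big)
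\]
for every Borel set $\mathcal A$, where $\mathcal N$ is the standard normal distribution function. We have $\mathcal N^{-1}(\frac14)>-1$. So for $\ell\ge1$, outside an event of probability at most $e^{-(\ell-1)^2/2}$, we can write $\xi=\xi'+h$ with $\xi'\in\mathcal A_n^-$ and $\|h\|_\Hh\le\ell$. In that case $\mathsf L(\phi_n)\le\mathsf L(v)$.

In case (ii), and in case (i) with $s=0$, apply \eqref{e:main2} or \eqref{e:main3} with $p=2$ and $\Lambda=\max\{1/R,N_*\}$. By H\"older's inequality,
\[
\mathsf L(\phi_n)\le\big((1+\beta)\ell^2+C_{\beta,R,N_*}\big)^{1/\nu}.
\]
Choosing $\ell$ so that the right hand side equals $\lambda$ proves the upper bound for any $c_-<\frac12$.

In case (i) with $s>0$ we use the embeddings $\Hh\subset H^{s/2}(\R;L^2)\subset L^{2/(1-s)}(\R;L^2)$. With H\"older's inequality in time they give
\[
\int_{t-\Lambda^{-2}}^t\int|h_n|^2\le C_s\Lambda^{-2s}\ell^2 .
\]
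Take $\Lambda=\ell^{1/(2+s)}$, which is allowed for large $\ell$. Then \eqref{e:main3} gives $\mathsf L(\phi_n)\le C_s\ell^{1/(2+s)}$. This is the upper bound with $\nu=4+2s$.

\medskip\noindent\emph{Step 2: the cost of a shift.}
Let $h\in\Hh$ be deterministic. By the Cameron--Martin formula,
\[
\PP(\xi\in\mathcal A_n^++h)=\mathbb E\big[1_{\mathcal A_n^+}(\xi)\exp\big(-(\xi,h)_\Hh-\tfrac12\|h\|_\Hh^2\big)\big].
\]
Here $(\xi,h)_\Hh$ is a centred Gaussian variable of variance $\|h\|_\Hh^2$. It exceeds $2\|h\|_\Hh$ with probability less than $\frac18$. Hence
\begin{equation}\label{e:shift}
\PP(\xi\in\mathcal A_n^++h)\ge\tfrac18\exp\big(-\tfrac12\|h\|_\Hh^2-2\|h\|_\Hh\big).
\end{equation}

\medskip\noindent\emph{Step 3: lower bound in case (ii).}
Fix $\beta>0$. By duality and density there is an $\omega\in C_c^\infty(\R^{1+d})$ with $\mathsf L(\omega)>1$ and $\|\omega\|_{L^6}^6\le1+\beta$. Put $\bar v=\lambda\omega$ and $h=\lambda^3\omega^3$. For fixed $\lambda$ we have $h_n\to h$ uniformly. So for $\lambda$ large, and $n$ large depending on $\lambda$, the pair $(\bar v,h_n)$ satisfies the hypotheses of Lemma \ref{l:track}, with an $M\ge N_*$ that does not depend on $\lambda$ or $n$.

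Choose $\beta'\in(0,1)$ with $\mathsf L(\omega)-\beta'\|F\|_{L^1}>1$. On the event $\{\xi\in\mathcal A_n^++h\}$, Lemma \ref{l:track} gives
\[
\mathsf L(\phi_n)\ge\mathsf L(v)\ge\lambda\big(\mathsf L(\omega)-\beta'\|F\|_{L^1}\big)>\lambda .
\]
We have $\|h\|_\Hh^2=\lambda^6\|\omega^3\|_\Hh^2$, and this is at most $(1+\beta)\lambda^6$ if $s=0$. The lower bound now follows from \eqref{e:shift}.

\medskip\noindent\emph{Step 4: lower bound in case (i).}
Choose $\omega_0\in C_c^\infty(\R^d)$ with $\int_{\Oo_R}\omega_0f>1$ and $\|\omega_0\|_{L^4}^4\le1+\beta$. For $\sigma\le0$ let
\[
\omega_*(\sigma,x)=\omega_0(x)\big(1-2\sigma\omega_0(x)^2\big)^{-1/2}.
\]
Then $\partial_\sigma\omega_*=\omega_*^3$, and so
\[
\int_{-\infty}^0(2\omega_*^3)^2\,d\sigma=\int_{-\infty}^0\partial_\sigma(\omega_*^4)\,d\sigma=\omega_0^4 .
\]
Let $\chi\in C_c^\infty(\R;[0,1])$ equal $1$ near $0$. For $\sigma\le0$ put $\omega=\chi(\sigma/\sigma_0)\omega_*$ and
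\[
H=\partial_\sigma\omega+\omega^3=(\chi+\chi^3)(\sigma/\sigma_0)\,\omega_*^3+\sigma_0^{-1}\chi'(\sigma/\sigma_0)\,\omega_* .
\]
The last term has $L^2$ norm $O(\sigma_0^{-1/2})$. For large $\sigma_0$ we can therefore extend $H$ to a function in $C_c^\infty(\R^{1+d})$ with $\|H\|_{L^2}^2\le1+2\beta$. Extend $\omega$ to $\sigma>0$ by solving $\partial_\sigma\omega+\omega^3=H$. It remains smooth and bounded. Now set
\[
\bar v(t',x)=\lambda\,\omega(\lambda^2(t'-t),x),\qquad h(t',x)=\lambda^3H(\lambda^2(t'-t),x).
\]
Then $\partial_{t'}\bar v+\bar v^3=h$ and $\bar v(t,\cdot)=\lambda\omega_0$. As in Step 3, Lemma \ref{l:track} shows that $\mathsf L(\phi_n)>\lambda$ on $\{\xi\in\mathcal A_n^++h\}$, for $\lambda$ large and $n$ large depending on $\lambda$. Scaling in Fourier space gives $\|h\|_\Hh^2\le\lambda^{4+2s}\|H\|_\Hh^2$ for $\lambda\ge1$. If $s=0$ this is at most $(1+2\beta)\lambda^4$. We conclude by \eqref{e:shift}.\qed

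\subsection{Proof of Corollary \ref{c:measure}}
By homogeneity we may assume $\|f\|_{L^{4/3}}=1$. Choose a box $\Oo$ whose closure lies in the interior of a fundamental domain, and $R$ with $\operatorname{supp}f\subset\Oo_R$. Periodic white noise can be coupled with $\xi$ so that the two agree near $\bar D$. Start the regularised periodic equation at time $-1$, from an independent sample of the invariant measure. For large $n$ its solution satisfies \eqref{e:spde}. By \cite{Hai14,MW17}, its value at time $1$ converges in law to the invariant measure.

Apply Theorem \ref{t:tails}(i) with $t=1$, and use the portmanteau theorem for the open set $\{\langle\phi,f\rangle>\lambda\}$ and the closed set $\{\langle\phi,f\rangle\ge\lambda\}$. For any $c_-<\frac12<c_+$ and large $\lambda$ we get
\[
\mu(\langle\phi,f\rangle>\lambda)\le e^{-c_-\lambda^4},\qquad\mu(\langle\phi,f\rangle\ge\lambda)\ge e^{-c_+\lambda^4}.
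\]
The threshold for $\lambda$ does not depend on the size of the torus. Both inequalities therefore pass to infinite volume limits, and the limit formula follows. Applying it to $f$ and to $-f$ gives the statement on integrability.\qed

\appendix
\section{Reconstruction and Schauder lemmas}\label{s:app}

We state the results quoted in Section \ref{s:lemmas}. The usual norm of $\bff\in\Dd^\alpha$ on a set is the sum of the supremum of its coefficients and the best constant in the increment bound
\[
|\langle\tau,\bff(z)-\Gamma_{zz'}\bff(z')\rangle|\le C|z-z'|^{\alpha-|\tau|},\qquad|\tau|<\alpha .
\]
In (A2)--(A4) the constants depend on the model only through a bound on its norm in a neighbourhood of the sets involved.

\begin{itemize}
\item[(A1)] \emph{Negative trees control the model} \cite[Proposition 3.31, Theorem 5.14 and the proof of Theorem 10.7]{Hai14}. Suppose that an admissible model has $[\Pi;\tau]\le1$ whenever $|\tau|<0$, with $\mathfrak K$ large enough. Then, for all trees of degree below $3$ and all $z,z'$ within distance $20$ of $D$,
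\[
|\langle\Pi_z\tau,\varphi_z^r\rangle|\les r^{|\tau|}\quad(r\le1),\qquad|\langle\sigma,\Gamma_{zz'}\tau\rangle|\les|z-z'|^{|\tau|-|\sigma|}.
\]

\item[(A2)] \emph{Reconstruction} \cite[Theorem 3.10 and Remark 3.15]{Hai14}. For $\alpha>0$, $\bff\in\Dd^\alpha$ and $r\le1$,
\[
|\langle\Rr\bff-\Pi_z\bff(z),\varphi_z^r\rangle|\les r^\alpha\|\bff\|_{\Dd^\alpha(B(z,2))}.
\]
For a smooth model, $\Rr\bff(z)=(\Pi_z\bff(z))(z)$.

\item[(A3)] \emph{Products} \cite[Theorem 4.7]{Hai14}. Let $\bff_i\in\Dd^{\alpha_i}$, $i=1,2$, take values in sectors of regularity $\beta_i\le0$ on which the product is defined. Put $\alpha=\min\{\alpha_1+\beta_2,\alpha_2+\beta_1\}$. Then $\Qq_{<\alpha}(\bff_1\bff_2)\in\Dd^\alpha$, with norm $\les\|\bff_1\|_{\Dd^{\alpha_1}}\|\bff_2\|_{\Dd^{\alpha_2}}$ on the same set.

\item[(A4)] \emph{Multi-level Schauder estimate} \cite[Theorem 5.12]{Hai14}. For $\kappa\in(0,1)$ there is a linear map $\Kk$ from $\Vv$-valued elements of $\Dd^\kappa$ to $\Uu$-valued elements of $\Dd^{\kappa+2}$. The difference $\Kk\bff-\Ii\bff$ takes values in the polynomials, $\Rr\Kk\bff=K*\Rr\bff$, and
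\[
\|\Kk\bff\|_{\Dd^{\kappa+2}(B(z,3))}\les\|\bff\|_{\Dd^\kappa(B(z,10))}.
\]

\item[(A5)] \emph{Classical Schauder estimate} \cite[Chapter 8]{Kry}. If $G\in C^\delta(\R^{1+d})$ is supported in $\bar B$ and $\check{\mathsf P}$ is the backward heat kernel, then $\|\partial_i\partial_j\check{\mathsf P}*G\|_{C^\delta}\les\|G\|_{C^\delta}$.
\end{itemize}

\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\hline
Symbol & Meaning & Defined in\\
\hline
$D,D_R,\Oo_R$ & Cylinder, inner cylinder and its cross-section & Section \ref{ss:conv}\\
$B,Q,Q_T$ & Unit ball and working boxes & Section \ref{ss:conv}\\
$N$ & Homogeneous size of the model & \eqref{e:N}\\
$W,v$ & Explicit part of $\phi$ and remainder & Lemma \ref{l:jet}\\
$P^\diamond$ & Renormalised non-linearity & Lemma \ref{l:jet}\\
$\Theta,A,g,k$ & Data of the normal form & Lemma \ref{l:normal}\\
$U,\zeta$ & Corrected power of $u$ and cut-off & Lemma \ref{l:ineq}\\
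$\rho$ & Adjoint weight & Lemma \ref{l:weight}\\
$\Gg$ & Local inverse of the heat operator & Lemma \ref{l:G}\\
$\Hh$ & Cameron--Martin space & Section \ref{ss:gauss}\\
\hline
\end{tabular}
\end{center}

\end{document}
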